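\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem \ref{thm:main}}
\newtheorem*{mainB}{Theorem \ref{thm:sums}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title{The Parity Problem for Sums of\\ Linear and Non-Linear Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

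\begin{document}
\maketitle

\begin{abstract}
The matroid parity problem is a common generalisation of matching and matroid intersection. It is intractable in general. Lov\'asz solved it for linear matroids, and Kazda, Kolmogorov and Rol\'inek solved it for direct sums of arbitrary matroids whose bases are listed. Neither result covers an instance that contains summands of both kinds, such as a large graphic matroid together with many copies of the V\'amos matroid.

We prove that these mixed instances can be solved in deterministic polynomial time. More generally, the parity problem for a direct sum of even $\Delta$-matroids reduces to instances that consist of one summand and an ordinary matching problem. It follows that matroid parity can be decomposed along $2$-separations, however the pairs are placed. In contrast, it is NP-hard for matroids of branch-width three. As an application, we find maximum $b$-matchings that avoid given edge-disjoint complete multipartite subgraphs of unbounded size.
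\end{abstract}

\section{Introduction}

Let $M$ be a matroid whose ground set is partitioned into pairs. A \emph{matching} of $M$ is a set of pairs whose union is independent, and the \emph{matroid parity problem} asks for a matching of maximum size. If $M$ is a direct sum of matroids of rank one, then the summands and the pairs are the vertices and the edges of a graph, and the problem is solved by Edmonds' blossom algorithm~\cite{Edmonds}. The vertices can be replaced by more complicated matroids. Since the pairs run freely between the summands, it is not enough to solve the problem in each summand separately.

For a matroid given by an independence oracle the problem needs exponentially many queries \cite{JK,Lovasz}, although it has an approximation scheme~\cite{LSV}. Two lines of research have led to exact algorithms.

The first one uses geometry. Lov\'asz~\cite{Lovasz} solved the problem for linear matroids (see also \cite{GS,IK}). Geelen, Iwata and Murota~\cite{GIM} extended this to linear $\Delta$-matroids, and Dress and Lov\'asz~\cite{DL} extended the min-max theorem to algebraic matroids. Here the summands may be large, but the proofs introduce points or linear combinations that are not part of the input. In a matroid such as the V\'amos matroid the required points do not exist~\cite{IM}.

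The second line comes from constraint satisfaction problems in which every variable occurs twice \cite{Feder,DF}. Kazda, Kolmogorov and Rol\'inek~\cite{KKR} gave a blossom algorithm for direct sums of arbitrary even $\Delta$-matroids. No geometry is needed, but every summand has to be given by the list of its feasible sets.

This leaves the question whether both kinds of summands may occur in one instance. To our knowledge, no polynomial time algorithm was known even for the direct sum of a graphic matroid and an unbounded number of V\'amos matroids. This matroid is not algebraic, and its first summand can have exponentially many bases.

\paragraph*{Contribution}

We answer this question in the affirmative, and the answer does not depend on why the summands are tractable. Roughly speaking, we call a class of even $\Delta$-matroids \emph{tame} if the parity problem is tractable for \emph{one} member of the class attached to an ordinary graph (see Definition~\ref{def:tame}). Linear $\Delta$-matroids are tame, as are those given by lists, and a finite union of tame classes is clearly tame. Our main result passes from one member to arbitrarily many.

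\begin{mainA}
Let $\cC$ be a tame class of even $\Delta$-matroids. The parity problem for direct sums of members of $\cC$ can be solved in deterministic polynomial time.
\end{mainA}

The contraction used in the proof is due to Kazda, Kolmogorov and Rol\'inek, and so is the plan of showing that it preserves the existence of an augmentation. They perform it on lists. Our main observation is that a summand, after any number of contractions, is still a single original summand attached to a graph. Its feasible sets can therefore be recognised without ever being listed. We give a short, self-contained analysis in which the summands are accessed only through such tests. In place of the time-stamped search forest of~\cite{KKR}, it moves the current solution along a shortest walk, in the spirit of Pap's algorithms~\cite{Pap}.

In Section~\ref{sec:matroids} we derive the following consequence for matroids.

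\begin{mainB}
Fix $c\in\mathbb N$. Matroid parity can be solved in deterministic polynomial time for matroids that are given as direct sums and $2$-sums of any number of parts, each of which is
\begin{enumerate}
\item represented over a finite field or over $\mathbb Q$, where the field may depend on the part,
\item of rank or corank at most $c$ and given by an independence oracle,
\item given by the list of its bases, or
\item given by a matroid of type \textup{(i)} and a list of bases to be added or removed.
\end{enumerate}
\end{mainB}

We also show that the problem is NP-hard for matroids that decompose completely along $3$-separations. Section~\ref{sec:factors} contains an application to $b$-matchings with forbidden subgraphs.

\subsection{Preliminaries}

We refer to Oxley~\cite{Oxley} for matroids and to Bouchet \cite{Bouchet1,Bouchet2} for $\Delta$-matroids. The symmetric difference of two sets is denoted by $F\sd G$.

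An \emph{even $\Delta$-matroid} $D$ consists of a finite ground set $E(D)$ and a non-empty family $\cF(D)$ of \emph{feasible} subsets that satisfies the \emph{exchange axiom}: for all feasible $F,G$ and every $a\in F\sd G$ there is an element $b\in(F\sd G)\setminus\{a\}$ such that $F\sd\{a,b\}$ is feasible. We say that $b$ is obtained by \emph{exchanging $a$ from $F$ towards $G$}. The sizes of all feasible sets have the same parity.

The bases of a matroid form an even $\Delta$-matroid. The \emph{twist} of $D$ by a set $R$ has the feasible sets $F\sd R$ with $F\in\cF(D)$. The \emph{direct sum} of even $\Delta$-matroids on disjoint ground sets has as feasible sets the unions of one feasible set from each summand. Both operations preserve the exchange axiom.

If $A$ is a skew-symmetric matrix with zero diagonal, then the index sets of its non-singular principal submatrices, including the empty one, form an even $\Delta$-matroid. The twists of these $\Delta$-matroids are called \emph{linear}. They include the families of bases of represented matroids~\cite{Bouchet2}.

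For a non-empty set $E$ and $R\subseteq E$, the \emph{star} on $E$ with \emph{centre} $R$ has the feasible sets $R\sd\{a\}$ with $a\in E$. It is a twist of the uniform matroid of rank one, so it is linear over every field. Stars play the role of the vertices of a graph. A star on one element has a single feasible set, and we call it a \emph{pin}.

We use the following strengthening of the exchange axiom.

\begin{theorem}[Wenzel \cite{Wenzel}]\label{thm:strong}
Let $F,G$ be feasible sets of an even $\Delta$-matroid and $a\in F\sd G$. There is an element $b\in(F\sd G)\setminus\{a\}$ such that both $F\sd\{a,b\}$ and $G\sd\{a,b\}$ are feasible.
\end{theorem}

Two distinct elements $a,b$ are \emph{adjacent at} a feasible set $F$ if $F\sd\{a,b\}$ is feasible. By parity, adjacent elements of a direct sum belong to the same summand.

\begin{lemma}\label{lem:exchange}
Let $F$ be a feasible set of an even $\Delta$-matroid, and let adjacency refer to $F$.
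\begin{enumerate}
\item If $F\sd X$ is feasible, then $X$ can be partitioned into couples of adjacent elements.
\item Let $x,y$ be adjacent, and let $Z$ be a set that contains neither $x$ nor any element adjacent to $x$. Then $F\sd Z$ is feasible if and only if $F\sd Z\sd\{x,y\}$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\neq\emptyset$, then Theorem~\ref{thm:strong} gives adjacent $a,b\in X$ such that $F\sd(X\setminus\{a,b\})$ is feasible. So (i) follows by induction.

For (ii), first let $F\sd Z\sd\{x,y\}$ be feasible, and apply Theorem~\ref{thm:strong} to $F$, this set and $x$. The resulting element is adjacent to $x$, so it is $y$. Hence $F\sd Z$ is feasible.

Conversely, let $F\sd Z$ be feasible. Exchanging $x$ from $F\sd Z$ towards $F\sd\{x,y\}$ gives $w\in Z\cup\{y\}$ such that $G=F\sd Z\sd\{x,w\}$ is feasible. If $w\in Z$, then exchanging $x$ from $F$ towards $G$ gives an element of $Z$ that is adjacent to $x$. Thus $w=y$.
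\end{proof}

\begin{definition}[Parity Problem]
An \emph{instance} $I$ consists of even $\Delta$-matroids $D_1,\dots,D_m$ on disjoint non-empty ground sets, called \emph{summands}, and a partition of $E=\bigcup_i E(D_i)$ into \emph{pairs} $\{a,\bar a\}$. A \emph{state} is a feasible set of the direct sum of the summands.

A set $F$ \emph{breaks} a pair if it contains exactly one of its elements. In this case both elements are called \emph{exposed at} $F$. The \emph{defect} $\df(F)$ is the number of broken pairs, and a state of defect zero is \emph{perfect}. The \emph{parity problem} asks for a state of minimum defect.
\end{definition}

Since $\df(F)\equiv|F|\pmod 2$, the defects of all states have the same parity. A basis $B$ of a matroid of rank $r$ contains $(r-\df(B))/2$ pairs, and every matching extends to a basis. So matroid parity is a special case of this problem.

\begin{theorem}[Geelen, Iwata and Murota \cite{GIM}]\label{thm:GIM}
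The parity problem for a linear $\Delta$-matroid, given by a matrix over a field and a twist, can be solved deterministically with polynomially many field operations.
\end{theorem}

\subsection{Gluings and Tame Classes}

Let $D$ be an even $\Delta$-matroid and $\Pi$ a set of disjoint two-element subsets of $E(D)$ with union $P$. The \emph{gluing} $D/\Pi$ has ground set $E(D)\setminus P$. Its feasible sets are the sets $F\setminus P$ for which $F\in\cF(D)$ breaks no member of $\Pi$. This is the composition of Bouchet and Cunningham~\cite{BC}. We include the short proof of its basic property.

\begin{lemma}\label{lem:glue}
If $D/\Pi$ has a feasible set, then it is an even $\Delta$-matroid.
\end{lemma}

\begin{proof}
By induction we may assume $\Pi=\{\{p,q\}\}$. Let $F,G\in\cF(D)$ not break $\{p,q\}$, and let $a\in(F\sd G)\setminus\{p,q\}$. Exchange $a$ from $F$ towards $G$ to obtain $b$. If $b\notin\{p,q\}$, we are done, so suppose $b=p$. Then $q\in F\sd G$ as well. Exchanging $q$ from $F\sd\{a,p\}$ towards $G$ gives $c\in(F\sd G)\setminus\{a,p,q\}$ such that $F\sd\{a,c,p,q\}$ is feasible. This set does not break $\{p,q\}$.
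\end{proof}

A class of even $\Delta$-matroids always comes with a way of describing its members. We assume that a description lists the ground set and one feasible set. It may include an oracle, whose calls count as single steps.

\begin{definition}[Tame Class]\label{def:tame}
A class $\cC$ of even $\Delta$-matroids is \emph{tame} if the following can be decided in deterministic polynomial time: given an instance in which one summand belongs to $\cC$ and all other summands are stars, is there a perfect state?
\end{definition}

Pins allow us to prescribe parts of a perfect state. To force a pair $\{a,\bar a\}$ to lie inside, or outside, the state, we dissolve it and pair each of $a$ and $\bar a$ with a suitable new pin.

\begin{proposition}\label{prop:tame}
The following classes are tame:
\begin{enumerate}
\item linear $\Delta$-matroids given by a twist and a matrix over a finite field or over $\mathbb Q$,
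\item even $\Delta$-matroids given by the list of their feasible sets,
\item for a tame class $\cC$, the even $\Delta$-matroids whose family of feasible sets is $\cF(D)\sd\cL$, given by $D\in\cC$ and the list $\cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Stars are linear over every field, so for finite fields (i) follows from Theorem~\ref{thm:GIM}. Over $\mathbb Q$ we scale the matrix to be integral. All its principal minors have absolute value at most $2^N$, where $N$ is polynomial in the input size. Such a minor is non-zero if and only if it is non-zero modulo one of the first $N+1$ primes. So it suffices to solve the problem modulo each of these primes.

For (ii) we try every listed set. Replacing the summand by pins that describe this set leaves only stars, and (i) applies.

For (iii) we first try the sets in $\cL\setminus\cF(D)$ as in (ii); membership in $\cF(D)$ is tested with pins. Then we put $D$ in place of the given summand and enumerate those of its feasible sets that extend to a perfect state. Using pins and the tameness of $\cC$, we can test whether a choice for the first few elements of $E(D)$ extends. So backtracking produces these sets with polynomial delay. After at most $|\cL|+1$ of them we have either found one outside $\cL$ or seen them all.
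\end{proof}

\section{The Blossom Algorithm for Direct Sums}

In this section we prove the main theorem. We first show how to find an improvement or a blossom, then we contract the blossom, and finally we explain how the contracted summands are accessed. Until that last step, the algorithms are allowed to \emph{test} whether a given set is feasible in a given summand.

\begin{definition}[Walk]
A \emph{walk} of \emph{length} $\ell\geq1$ at a state $F$ is a sequence $a_1,b_1,\dots,a_\ell,b_\ell$ of elements, not necessarily distinct, such that $a_1$ and $b_\ell$ are exposed at $F$, the elements $a_i$ and $b_i$ are adjacent at $F$ for all $i$, and $a_{i+1}=\bar b_i$ for all $i<\ell$. It is \emph{closed} if $b_\ell=\bar a_1$ and \emph{open} otherwise.
\end{definition}

Note that a walk with $b_\ell=a_1$ is open, and that the reverse of a walk is a walk. All adjacencies at $F$ are found with $O(|E|^2)$ tests. Breadth-first search then gives a shortest walk for every choice of $a_1$ and $b_\ell$.

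\begin{lemma}\label{lem:optimal}
If there is no walk at $F$, then $F$ has minimum defect.
\end{lemma}

\begin{proof}
Let $G$ be a state with $\df(G)<\df(F)$ and put $X=F\sd G$. Consider the multigraph on $X$ whose edges are the couples from Lemma~\ref{lem:exchange}(i) and the pairs contained in $X$. Its components are cycles and paths, and every path starts and ends with a couple. The ends of the paths correspond to the pairs that are broken by exactly one of $F$ and $G$. More than half of these pairs are broken by $F$. Hence some path has both ends exposed at $F$, and this path is a walk.
\end{proof}

The converse may fail, since the exchanges along a walk need not be possible simultaneously. We therefore perform them one at a time.

\begin{lemma}\label{lem:step}
Let $W=a_1,b_1,\dots,a_\ell,b_\ell$ be a shortest walk at $F$, where $\ell\geq2$, and let $F'=F\sd\{a_1,b_1\}$. Then $F'$ is a state with $\df(F')=\df(F)$, and the following hold.
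\begin{enumerate}
\item If $W$ is open, then there is a walk of length less than $\ell$ at $F'$.
\item If all shortest walks at $F$ are closed, then none of $a_2,b_2,\dots,a_\ell,b_\ell$ is equal to $a_1$ or adjacent to $a_1$ at $F$. Moreover, $a_2,b_2,\dots,a_\ell,b_\ell,a_1,b_1$ is a closed walk at $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $W$ is shortest, the $a_i$ are distinct, the $b_i$ are distinct, and only the first and the last term are exposed at $F$. So passing to $F'$ repairs the pair of $a_1$, breaks the pair $\{b_1,a_2\}$, and leaves all other pairs as they are.

We write $\sim$ for adjacency at $F$. Let $2\leq i\leq\ell$. We make three observations.
\begin{enumerate}[label=(\alph*)]
\item We have $a_1\not\sim b_i$, as otherwise $a_1,b_i,a_{i+1},\dots,b_\ell$ is a shorter walk.
\item If $a_1\sim a_i$, then $a_1,b_1,\dots,a_i,a_1$ is an open walk of length $i$. In particular, $i=\ell$.
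\item If $a_1\not\sim a_i$, then $a_i\neq b_1$ and $b_i\neq a_1$. By (a), Lemma~\ref{lem:exchange}(ii) applies with $x=a_1$, $y=b_1$ and $Z=\{a_i,b_i\}$. It shows that $a_i$ and $b_i$ are adjacent at $F'$.
\end{enumerate}
Thus $a_i$ and $b_i$ are adjacent at $F'$ whenever $2\leq i<\ell$.

Suppose that $W$ is open. If $a_1\not\sim a_\ell$, then $b_\ell\notin\{a_1,\bar a_1\}$, so $b_\ell$ is still exposed at $F'$, and $a_2,\dots,b_\ell$ is a walk at $F'$ by (c). If $a_1\sim a_\ell$ and $a_\ell\neq b_1$, then $F'\sd\{a_\ell,b_1\}=F\sd\{a_1,a_\ell\}$ is a state, so $a_2,\dots,a_\ell,b_1$ is a walk at $F'$. If $a_\ell=b_1$, then $\ell\geq3$ and $b_{\ell-1}=a_2$ is exposed at $F'$, so $a_2,\dots,b_{\ell-1}$ is a walk at $F'$. This proves (i).

In the situation of (ii), observation (b) gives $a_1\not\sim a_i$ for all $i\geq2$. The claims follow from (a) and (c), because $a_1=\bar b_\ell$ and because $a_1,b_1$ are adjacent at $F'$.
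\end{proof}

If the walk can no longer be shortened, its elements form a blossom. The last condition below says that the broken pair can be repaired from any element of the blossom. It replaces the fact that an odd cycle is factor-critical.

\begin{definition}[Blossom]
A set $L\subseteq E$ is a \emph{blossom} at a state $F$ if
\begin{enumerate}[label=(B\arabic*)]
\item $L$ is a union of pairs, exactly one of which is broken by $F$,
\item no summand has exactly one element in $L$, and
\item every $z\in L$ lies in a set $Z\subseteq L$ such that $F\sd Z$ breaks no pair in $L$, and $z$ is the unique element $y\in Z$ for which $F\sd(Z\setminus\{y\})$ is a state.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:search}
Given a state $F$, we can, in polynomial time and with polynomially many tests, either conclude that $F$ has minimum defect, or find a state of smaller defect, or find a state of the same defect together with a blossom and its sets from \textup{(B3)}.
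\end{lemma}

\begin{proof}
By Lemma~\ref{lem:optimal} we may assume that there is a walk at $F$. Let $\ell\leq|E|$ be the length of a shortest one. We call a state \emph{stable} if all shortest walks at it are closed.

Suppose that $F$ is not stable, and take an open shortest walk. If $\ell=1$, then $a_1$ and $b_1$ lie in different broken pairs, so $F\sd\{a_1,b_1\}$ has smaller defect. Otherwise Lemma~\ref{lem:step}(i) gives a state of the same defect with a shorter walk, and we restart from it.

Now let $F$ be stable, and let $a_1,b_1,\dots,a_\ell,b_\ell$ be a shortest walk. If $\ell=1$, then $\{a_1,b_1\}$ is a blossom, with $Z=\{z\}$ in (B3). For $\ell\geq2$ we go through the sets
\[
F_i=F\sd\{a_1,b_1\}\sd\cdots\sd\{a_{i-1},b_{i-1}\},\qquad i=1,\dots,\ell .
\]
As long as all earlier ones are stable and have no walk of length less than $\ell$, Lemma~\ref{lem:step}(ii) shows that $F_i$ is a state of the same defect, and that the cyclic shift of our walk starting with $a_i$ is a walk at $F_i$. If $F_i$ has a shorter walk or is not stable, we restart from $F_i$. Then we do the same for the reversed walk, starting again at $F$. The length of a shortest walk never increases, and it decreases at least at every second restart. So there are at most $2|E|$ restarts.

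Suppose that both passes finish without a restart. We claim that $L=\{a_1,b_1,\dots,a_\ell,b_\ell\}$ is a blossom at $F$. Lemma~\ref{lem:step}(ii), applied at $F_i$, shows that $a_i$ differs from all other terms of the walk, and that $b_i$ is the only element of $L$ adjacent to $a_i$ at $F_i$. The $b_i$ are distinct as well, so $L$ has $2\ell$ elements. It is the union of the broken pair $\{b_\ell,a_1\}$ and the unbroken pairs $\{b_i,a_{i+1}\}$, which gives (B1). Condition (B2) holds because $a_i$ and $b_i$ lie in the same summand.

For $z=a_i$ take $Z=\{a_1,b_1,\dots,a_{i-1},b_{i-1},a_i\}$. This set meets the broken pair once and every other pair in zero or two elements. We have $F\sd(Z\setminus\{z\})=F_i$. For any other $y\in Z$, the set $F\sd(Z\setminus\{y\})=F_i\sd\{a_i,y\}$ is not a state, since $y\neq b_i$. For $z=b_i$ we argue in the same way with the reversed walk. This proves (B3).
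\end{proof}

Next we describe the contraction of Kazda, Kolmogorov and Rol\'inek~\cite{KKR}. Inside each summand, the elements of the blossom are replaced by one new element, which records whether none or exactly one of them has been changed. It is important that different summands are never merged.

\begin{definition}[Contraction]\label{def:contraction}
Let $L$ be a blossom at the state $F$ of an instance $I$. Put $L_i=L\cap E(D_i)$ and $J=\{i\mid L_i\neq\emptyset\}$. The \emph{contraction} $I_L$ is obtained as follows. For every $i\in J$ we replace $D_i$ by the set system $D_i'$ on $(E(D_i)\setminus L_i)\cup\{s_i\}$, where $s_i$ is new and, for $X\subseteq E(D_i)\setminus L_i$,
\begin{align*}
X\in\cF(D_i') &\iff X\cup(F\cap L_i)\in\cF(D_i),\\
X\cup\{s_i\}\in\cF(D_i') &\iff X\cup\big((F\cap L_i)\sd\{z\}\big)\in\cF(D_i)\text{ for some }z\in L_i.
\end{align*}
We add the star with empty centre on new elements $\bar s_i$, $i\in J$, and replace the pairs in $L$ by the pairs $\{s_i,\bar s_i\}$.
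\end{definition}

\begin{lemma}\label{lem:derived}
Every $D_i'$ is a gluing of the direct sum of $D_i$ and one star on $|L_i|+1$ elements. In particular, $I_L$ is an instance. It has one more summand than $I$ and at most as many elements.
\end{lemma}

\begin{proof}
Take a copy $z'$ of every $z\in L_i$, and consider the star on these copies and $s_i$ with centre $\{z'\mid z\in F\cap L_i\}\cup\{s_i\}$. Its only feasible set without $s_i$ is the copy of $F\cap L_i$. Its other feasible sets contain $s_i$ and differ from this copy in exactly one further element. So gluing along all sets $\{z,z'\}$ gives $D_i'$. The restriction of $F$ to $E(D_i)\setminus L_i$ is feasible in $D_i'$, and Lemma~\ref{lem:glue} applies. The number of elements changes by $\sum_{i\in J}(2-|L_i|)$, which is not positive by (B2).
\end{proof}

Fix some $j\in J$. For a state $H$ of $I$ with $H\cap L=F\cap L$, the set $H_L=(H\setminus L)\cup\{\bar s_j\}$ is a state of $I_L$. It breaks exactly one of the new pairs, so $\df(H_L)=\df(H)$.

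\begin{lemma}\label{lem:lift}
The instance $I$ has a state of defect less than $\df(F)$ if and only if $I_L$ has one. Given such a state of $I_L$, we can find one of $I$ in polynomial time and with polynomially many tests.
\end{lemma}

\begin{proof}
We call a state $H$ of $I$ \emph{similar} if $H\cap L=F\cap L$, $\df(H)=\df(F)$, and, for every $Z\subseteq L$, the set $H\sd Z$ is a state exactly when $F\sd Z$ is. Then $L$ is a blossom at $H$, with the same sets in (B3). We say that $H$ \emph{touches} $L$ if some exposed element $x\notin L$ is adjacent at $H$ to some $z\in L$.

First we show that both instances can be improved if a similar state $H$ touches $L$. Let $Z$ be the set for $z$ from (B3), and exchange $z$ from $H\sd(Z\setminus\{z\})$ towards $H\sd\{x,z\}$. This gives $y\in(Z\setminus\{z\})\cup\{x\}$ such that $H\sd Z\sd\{y\}$ is a state. By (B3) we have $y=x$. Hence $H\sd Z\sd\{x\}$ is a state of $I$ with defect $\df(F)-2$. If $D_i$ is the summand that contains $x$ and $z$, then $((H\setminus L)\sd\{x\})\cup\{s_i,\bar s_i\}$ is a state of $I_L$ with the same defect.

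Now let $G$ be a state of $I$ or of $I_L$ with $\df(G)<\df(F)$. We treat both cases together and write $H^*=H$ in the first and $H^*=H_L$ in the second. Starting with $H=F$, we move a similar state $H$ towards $G$.

If $H$ touches $L$, we are done. Otherwise, note that $\df(G)\leq\df(H^*)-2$ by parity, so at least two pairs are broken by $H^*$ and not by $G$. All but one of the pairs broken by $H^*$ lie in $E\setminus L$. Hence there is an exposed element $x\in E\setminus L$ with $x\in H^*\sd G$ and $\bar x\notin H^*\sd G$. Exchange $x$ from $H^*$ towards $G$ to obtain $y$. Then $y\neq\bar x$, and $y$ lies in the same summand as $x$. If $y\in L$ in the first case, or $y=s_i$ in the second, then $H$ touches $L$. Thus $y\in E\setminus L$, the set $K=H\sd\{x,y\}$ is a state of $I$, and $K^*=H^*\sd\{x,y\}$.

The pair of $x$ has been repaired, so $\df(K)\leq\df(H)$. If the inequality is strict, then $K$ and $K_L$ improve the two instances. Otherwise $K$ is similar by Lemma~\ref{lem:exchange}(ii), because $x$ is adjacent at $H$ to no element of $L$. We continue with $K$ in place of $H$. Every such step reduces $|H^*\sd G|$ by two, so there are at most $|E|/2$ steps.
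\end{proof}

These lemmas combine to Algorithm~\ref{alg:improve}.

\begin{algorithm}[ht]
\caption{Improving a State}\label{alg:improve}
\begin{algorithmic}[1]
\Procedure{Improve}{$I,F$}
\State Apply Lemma~\ref{lem:search} to $F$.
\State If $F$ is found to have minimum defect, \textbf{return} ``optimal''.
\State If a state of smaller defect is found, \textbf{return} it.
\State Replace $F$ by the state found, and let $L$ be its blossom.
\State $G\gets$ \Call{Improve}{$I_L,F_L$}
\State If $G$ is ``optimal'', \textbf{return} ``optimal''.
\State \textbf{return} the state of $I$ obtained from $G$ by Lemma~\ref{lem:lift}.
\EndProcedure
\end{algorithmic}
\end{algorithm}

So far the summands were arbitrary, and the number of tests is polynomial. This does not contradict the lower bound for general matroids. Every contraction adds an existential quantifier to the definition of a summand, so a single test in a contracted summand can be hard. This is the only place where tameness is needed.

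\begin{theorem}\label{thm:main}
Let $\cC$ be a tame class of even $\Delta$-matroids. The parity problem for direct sums of members of $\cC$ can be solved in deterministic polynomial time.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tame}(i) we may assume that $\cC$ contains all stars. Let $n=|E|$. We start with the state given by the descriptions of the summands and call Algorithm~\ref{alg:improve} until it returns ``optimal''. This takes at most $n$ calls, and the result is correct by Lemmas~\ref{lem:search} and~\ref{lem:lift}.

By Lemma~\ref{lem:derived}, every instance in the recursion has at most $n$ elements, while the number of summands grows by one at each level. All ground sets are non-empty, so the depth is less than $n$. Each level makes at most one recursive call. Hence the algorithm needs polynomially many steps and tests.

It remains to implement the tests. By Lemma~\ref{lem:derived} and induction, every summand $D'$ at any level has the form
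\[
D'=(D\oplus S_1\oplus\dots\oplus S_t)/\Pi,
\]
where $D$ is an original summand or a star, $t<n$, and $S_1,\dots,S_t$ are stars on at most $n+1$ elements each. We store $D'$ in this form. To test a set $X\subseteq E(D')$, take the instance with summands $D,S_1,\dots,S_t$ and pairs $\Pi$. Pair every $a\in E(D')$ with a new pin, whose feasible set is non-empty exactly when $a\in X$. Then $X$ is feasible in $D'$ if and only if this instance has a perfect state. The instance has polynomial size, and all its summands except $D$ are stars. So a single call of the algorithm from Definition~\ref{def:tame} answers the test.
\end{proof}

An instance that contains a gluing can be expanded by turning the glued sets into pairs. This does not affect the existence of a perfect state, and we obtain the following closure property.

\begin{corollary}\label{cor:closure}
If $\cC$ is tame, then so is the class of all even $\Delta$-matroids that are given as gluings of direct sums of members of $\cC$ and stars.
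\end{corollary}

\section{Matroid Parity and Small Separations}\label{sec:matroids}

Every matroid can be built from $3$-connected minors of itself by direct sums and $2$-sums \cite{CE,Oxley}. The pairs of a parity instance need not respect this decomposition. Nevertheless, we show that it suffices to understand its parts.

Let $M_1,M_2$ be matroids on disjoint ground sets, and let $p_i$ be an element of $M_i$ that is neither a loop nor a coloop. The bases of their \emph{$2$-sum} are the sets $(B_1\cup B_2)\setminus\{p_1,p_2\}$, where $B_i$ is a basis of $M_i$ and $B_1\cup B_2$ contains exactly one of $p_1$ and $p_2$.

\begin{theorem}\label{thm:sums}
Fix $c\in\mathbb N$. Matroid parity can be solved in deterministic polynomial time for matroids that are given as direct sums and $2$-sums of any number of parts, each of which is
\begin{enumerate}
\item represented over a finite field or over $\mathbb Q$, where the field may depend on the part,
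\item of rank or corank at most $c$ and given by an independence oracle,
\item given by the list of its bases, or
\item given by a matroid of type \textup{(i)} and a list of bases to be added or removed.
\end{enumerate}
\end{theorem}

\begin{proof}
The bases of a part of type (ii) can be listed in polynomial time. So the parts form a tame class by Proposition~\ref{prop:tame}. The $2$-sum of $M_1$ and $M_2$ is the gluing of $M_1\oplus M_2\oplus S$ along $\{p_1,q_1\}$ and $\{p_2,q_2\}$, where $S$ is the star on $\{q_1,q_2\}$ with empty centre. Hence the given matroid $M$ is a single gluing of the direct sum of its parts and some stars.

A basis of $M$ is found by going through each tree of $2$-sums from a root to the leaves. In each part we choose a basis that contains or avoids the element joining it to its parent, as required. Such a basis is at most one exchange away from any given basis. Thus $M$ is a member of the tame class from Corollary~\ref{cor:closure}, and we apply Theorem~\ref{thm:main} with $M$ as the only summand.
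\end{proof}

Type (iv) includes all sparse paving matroids that are given by their circuit-hyperplanes, since these arise from uniform matroids by removing bases.

The decomposition into $3$-connected minors can be found with polynomially many calls of an independence oracle (see~\cite{BiC}). A representation of a binary part can be read off from the fundamental circuits of one basis. So in the following case no description is needed at all.

\begin{corollary}
Fix $c\in\mathbb N$. Matroid parity can be solved in polynomial time, using only an independence oracle, for matroids all of whose $3$-connected minors are binary or have rank or corank at most $c$.
\end{corollary}

One might hope to continue with $3$-separations. This fails, as can be seen by carrying out the classical hardness construction \cite{JK,Lovasz} inside a spike.

\begin{proposition}
Matroid parity is NP-hard for matroids of branch-width at most three that are given by a polynomial time independence test.
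\end{proposition}

\begin{proof}
Take $r\geq4$ disjoint \emph{legs} $\{x_i,y_i\}$ and a family $\mathcal T$ of transversals of the legs, no two of which differ in exactly one leg. The sets of size at most $r$ that contain at most one full leg and do not belong to $\mathcal T$ are the independent sets of a matroid, a tipless spike (see \cite[Section~1.5]{Oxley}). For $0<k<r$, any $k$ legs have rank $k+1$. So every union of legs is $3$-separating, and the branch-width is at most three.

Let $\varphi$ be a Boolean formula in $n\geq2$ variables and put $r=2n$. For the $j$-th variable we use the pairs $\{x_{2j-1},x_{2j}\}$ and $\{y_{2j-1},y_{2j}\}$, which stand for its two truth values. Every assignment then gives a transversal, and any two of these differ in at least two legs. Let $\mathcal T$ consist of the transversals of the assignments that do not satisfy $\varphi$. Independence can be tested in polynomial time. The two pairs of a variable form two full legs, so no matching contains both. Hence there is a matching of size $n$ if and only if $\varphi$ is satisfiable.
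\end{proof}

\section{Consequences for Restricted Matchings}\label{sec:factors}

For a graph $G$ and a function $b\colon V(G)\to\mathbb Z_{\geq0}$, a \emph{$b$-matching} is a set of edges that has degree at most $b(v)$ at every vertex $v$. Iwamasa, Kobayashi and Takazawa~\cite{IKT} used the algorithm of~\cite{KKR} to find, for fixed $t$, a maximum $t$-matching that contains no member of a given family of edge-disjoint $t$-regular complete multipartite subgraphs. They replace each forbidden subgraph by a summand that records the degree sequences of its proper subgraphs. The bound on $t$ keeps the lists short. We use the same kind of summand, but we do not have to list it.

\begin{theorem}
Given a graph $G$, a function $b$, and pairwise edge-disjoint complete multipartite subgraphs $K_1,\dots,K_m$ of $G$ of arbitrary sizes, each with at least one edge, one can find in polynomial time a maximum $b$-matching that contains none of the sets $E(K_i)$.
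\end{theorem}

\begin{proof}
We may assume $b(v)\leq d_G(v)$ for all $v$. To ask for a solution with $k$ edges, we add a vertex $w$ that is joined to every $v$ by $b(v)$ parallel edges. We then require degree exactly $b(v)$ at $v$ and exactly $\sum_v b(v)-2k$ at $w$. Passing to the complement, it suffices to find an edge set $Q$ of a multigraph that has prescribed degrees $g(v)$ and meets every $E(K_i)$.

For each vertex $v$ we take the uniform matroid of rank $g(v)$ on the half-edges at $v$; if $g(v)$ is out of range, there is no solution. The two halves of an edge outside all $K_i$ form a pair. Every half-edge of a graph $K=K_i$ is paired with a new copy of itself. On these copies we define $D_K$: a set $X$ is feasible if there is a set $Q_K\subseteq E(K)$ whose degree at every vertex $v$ equals the number of elements of $X$ at $v$. Let $D_K^+$ arise from $D_K$ by removing the empty feasible set.

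With the $D_{K_i}^+$ as further summands, a perfect state exists if and only if the desired set $Q$ exists. From a perfect state we recover each $Q_K$ by an ordinary factor algorithm. By Theorem~\ref{thm:main} it remains to show that the $D_K^+$ form a tame class of even $\Delta$-matroids.

For every vertex $v$ of $K$, take the uniform matroid of rank $d_K(v)$ on the $d_K(v)$ copies at $v$ and a second, inner, set of copies of the same half-edges. Twist it by the first set of copies. A set is now feasible if and only if it has equally many elements of both kinds. Gluing the inner copies along the edges of $K$ gives $D_K$. So the $D_K$ form a tame class of even $\Delta$-matroids by Lemma~\ref{lem:glue} and Corollary~\ref{cor:closure}.

Finally we check the exchange axiom for $D_K^+$. Let $X,Y$ be non-empty feasible sets and $p\in X\sd Y$. An exchange of $p$ from $X$ towards $Y$ in $D_K$ is also valid in $D_K^+$, unless it produces the empty set. In that case $X=\{p,q\}$ is disjoint from $Y$. The set $Y$ has elements at both ends of some edge of $K$. As $K$ is complete multipartite, one of these ends is adjacent in $K$ to the vertex of $q$. Let $u\in Y$ be an element at this end. Then $u\in X\sd Y$, and $X\sd\{p,u\}=\{q,u\}$ is feasible. Thus $D_K^+$ is an even $\Delta$-matroid, and Proposition~\ref{prop:tame}(iii) completes the proof.
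\end{proof}

\section{Conclusion}

Any number of tame even $\Delta$-matroids can be combined in one parity instance without losing polynomial solvability. This gives a common generalisation of the algorithms for linear $\Delta$-matroids and for summands given by lists. For matroids, it confines the difficulty of the parity problem to single $3$-connected parts attached to graphs.

Our result is a reduction for the unweighted problem. It does not treat weights, and it relies on an algorithm for each single summand. This leaves two questions.
\begin{enumerate}
\item Does Theorem~\ref{thm:main} have a weighted version, so that the algorithm of Iwata and Kobayashi~\cite{IK} can be combined with non-linear summands?
\item Is the class of algebraic matroids, given by independence oracles, tame?
\end{enumerate}
By Theorem~\ref{thm:main}, a positive answer to the second question would also solve the parity problem for algebraic matroids together with all the other parts considered here.

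\end{document}
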